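\documentclass[aps,prd,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\bfk}{{\bf k}_{\perp}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\bfK}{{\bf K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Sivers Single-Spin Asymmetry from Holographic QCD
and the Collins-Soper Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Holographic light-front QCD supplies real wave functions for the proton.
A Sivers asymmetry also requires a rescattering phase, which has so far been
taken from one-gluon exchange or from a model. We show that QCD fixes this
phase. Given rapidity factorization, the phase of any light-front amplitude
is $\pi/2$ times its rapidity anomalous dimension, to all orders in
$\alpha_s$. The chromodynamic lensing function of a two-body state is therefore
$\pi/2$ times the gradient of the Collins-Soper kernel, which is known to four
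loops and has been computed on the lattice. We derive the resulting Sivers
functions of valence states, which obey the positivity bound and the Burkardt
sum rule exactly. For a quadratic kernel, the $u$ and $d$ Sivers shifts of any
three-quark state are fixed by the neutron magnetic moment.

\end{abstract}

\maketitle

Holographic light-front QCD~\cite{Brodsky:2014yha} describes hadrons as
solutions of a relativistic bound-state equation with a single confinement
scale $\kappa$. Its light-front wave functions (LFWFs) are known analytically,
and their overlaps give form factors and parton distributions. These LFWFs are
real up to orbital factors. They produce a single-spin asymmetry in
semi-inclusive deep inelastic scattering (SIDIS) only after they are given the
phase generated by the final-state interaction of the struck
quark~\cite{Brodsky:2002cx,Collins:2002kn,Belitsky:2002sm,Brodsky:2010vs}.

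In this paper we determine that phase. For a quark at transverse distance $b$
from a pointlike spectator we find
\begin{equation}\label{intro}
\chi(b)=\frac{\pi}{2}\,K(b)\,,
\end{equation}
where $K$ is the Collins-Soper kernel~\cite{Collins:1981uk}, which governs the
rapidity evolution of transverse momentum distributions (TMDs). We prove
Eq.~(\ref{intro}), and its extension to any number of partons, to all orders in
$\alpha_s$. We then apply it to the valence state of the proton.

The Sivers asymmetry has been measured by HERMES, by COMPASS and at Jefferson
Lab~\cite{Experiments}. Lyubovitskij, Schmidt and Brodsky
(LSB)~\cite{Lyubovitskij:2022vcl} calculated it with Gaussian holographic LFWFs
of a quark and a scalar diquark. They adapted the one-loop phase of
Ref.~\cite{Brodsky:2002cx}, which was derived for a pointlike proton vertex.
Their asymmetry is not bounded by unity, and their $d$-quark moment is about a
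third of the $u$-quark one, whereas the Burkardt sum
rule~\cite{Burkardt:2004ur} requires equal magnitudes in a valence state.
One-gluon exchange has been treated consistently for three-quark
states~\cite{Burkardt:2003yg,Brodsky:2010vs,Pasquini:2010af}. Beyond that order,
the lensing function of Ref.~\cite{Burkardt:2003uw} has been modeled by eikonal
ladders of dressed gluons~\cite{Gamberg:2009uk,Gurjar:2022rcl} or fitted to
data~\cite{Bacchetta:2011gx}. Ref.~\cite{Pasquini:2019evu} showed that it
describes only two-body systems in general. Most recently, the first moments
were computed from LFWFs with one dynamical gluon~\cite{BLFQ}. In all of these
approaches the rescattering is truncated or modeled. Equation~(\ref{intro})
replaces it by a universal function that is determined
independently~\cite{FourLoop,Avkhadiev:2024mgd}.

Our argument builds on two known ideas. Ji and Liu~\cite{Ji:2021znw} formulated
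LFWFs as matrix elements with Wilson lines and derived their rapidity evolution.
Logarithms with imaginary parts multiply $K$ in their matching formulas and in
the one-loop amplitudes of Ref.~\cite{Deng:2022gzi}. Anomalous dimensions have
also been related to phases of scattering amplitudes by analytic
continuation~\cite{Caron-Huot:2016cwu,Rothstein}. What we add is a proof that
the rapidity logarithm carries the \emph{entire} T-odd part of a LFWF, and the
consequences for the Sivers effect. To our knowledge these are new.

We start with the definition of the amplitudes~\cite{Ji:2021znw}. The proton
moves along $+z$ with ${\bf P}_\perp=0$, and $n$ is the lightlike vector with
$n\cdot A=A^+$. The parton fields $\Phi_i$ sit at $z_i=(0^+,z_i^-,\bfb_i)$, with
all $\bfb_i$ distinct. Each carries a Wilson line with rapidity regulator
$\delta>0$,
\begin{equation}
W_i^\pm={\rm P}\exp\biggl[\,ig\int_0^{\pm\infty}\! ds\;e^{-\delta|s|}\,
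T_i^aA^{+a}(z_i+sn)\biggr]\,,
\end{equation}
where fields at larger $|s|$ stand to the left. The LFWFs are the color-singlet
components of
\begin{equation}\label{Psi}
\Psi^\pm(x_i,\bfb_i)=\int\prod_{i=1}^{N-1}dz_i^-\,e^{ix_iP^+z_i^-}\,
\la 0|\prod_{i=1}^N W_i^\pm\,\Phi_i(z_i)\,|P\ra\,,\qquad z_N^-=0\,,
\end{equation}
with $0<x_i<1$. Helicity labels and normalization factors are suppressed.
The SIDIS distributions are overlaps of $\Psi^+$, and the Drell-Yan
distributions are overlaps of $\Psi^-$~\cite{Belitsky:2002sm,Brodsky:2010vs}.
The soft subtraction of a TMD is a real, spin-independent factor applied to the
overlap, so we work with the unsubtracted amplitudes~(\ref{Psi}).

We use covariant gauge and dimensional regularization, and we rely on three
inputs.

(i) Fields commute or anticommute at spacelike separation. Their matrix elements
are tempered distributions, and the momentum operator satisfies $\hat P^+\ge0$.

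(ii) The theory is invariant under P and T, and the hadron is stable. In
perturbation theory it is represented by a color-singlet source below threshold,
as in Ref.~\cite{Brodsky:2002cx}.

(iii) Rapidity divergences factorize. At each order in the coupling,
\begin{equation}\label{fact}
\Psi^+=\bigl(P^+/\delta\bigr)^{\bfK}\,C+O(\delta^a)
\end{equation}
for some $a>0$, with $C$ independent of $\delta$. The rapidity anomalous
dimension $\bfK$ is a matrix on the color singlets. It depends only on the
$\bfb_i$ and on the color representations.

Input (iii) is the standard statement that the rapidity divergences of
Eq.~(\ref{Psi}) are those of the $N$-line soft
factor~\cite{Ji:2021znw,Rodini}, combined with the renormalization theorem for
that factor~\cite{Vladimirov:2017ksc}. It says nothing about the phase of $C$,
which could depend on the $x_i$, the $\bfb_i$ and the helicities. We now fix
this phase in three steps, setting $P^+=1$.

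First, we show that $\Psi^+$ and $\Psi^-$ are values of one analytic function.
Fields on different Wilson lines are spacelike separated, and their color
matrices act on different indices. The product of the lines is therefore a
single ordered exponential of
\begin{equation}
{\cal A}(s)=\sum_iT_i^aA^{+a}(z_i+sn)
=e^{i\hat P^+s}\,{\cal A}\,e^{-i\hat P^+s}\,,
\end{equation}
standing to the left of ${\cal O}=\prod_i\Phi_i(z_i)$. In its $m$th term take
$s_1>\dots>s_m>s_{m+1}=0$ and put $t_j=s_j-s_{j+1}$, so that
$\sum_js_j=\sum_jj\,t_j$. Since $\la0|\hat P^+=0$, this term is
\begin{equation}
(ig)^m\int_0^\infty\! dt_1\cdots dt_m\,
\la0|{\cal A}\,e^{-(i\hat P^++\delta)t_1}\,
{\cal A}\,e^{-(i\hat P^++2\delta)t_2}\cdots
{\cal A}\,e^{-(i\hat P^++m\delta)t_m}\,{\cal O}|P\ra\,.
\end{equation}
For past-pointing lines $ig\to-ig$ and $i\hat P^+\to-i\hat P^+$. Performing the
integrals in the two cases gives
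\begin{equation}\label{resolvent}
\Psi^\pm=\Psi(\omega=\mp i\delta)\,,\qquad
\Psi(\omega)=\sum_{m\ge0}g^m\,\la0|{\cal A}\,\frac1{\hat P^++\omega}\,
{\cal A}\,\frac1{\hat P^++2\omega}\cdots
{\cal A}\,\frac1{\hat P^++m\omega}\,{\cal O}|P\ra\,.
\end{equation}
The Fourier transform in Eq.~(\ref{Psi}), smeared in the $x_i$, is understood.

Only finitely many $m$ contribute at a given order. By (i), each term is a
distribution supported on $p_j\ge0$, applied to $\prod_j(p_j+j\omega)^{-1}$. Its
convergence at large $p_j$ is that of the regulated amplitude itself and does not
depend on the phase of $\omega$. Thus $\Psi(\omega)$ is analytic away from the
negative real axis. For ${\rm Re}\,\omega\ge0$ we have
$|p_j+j\omega|\ge|\omega|$. A tempered distribution involves finitely many
derivatives, so in this half-plane $\Psi$ grows at most like a power of
$1/|\omega|$ as $\omega\to0$.

Second, we use time reversal combined with a rotation by $\pi$ about the $y$
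axis. This antiunitary symmetry preserves $P^+$ and all helicities, and its
square is one. It sends $z^\pm\to-z^\pm$ and $\bfb\to\bar\bfb=(-b^x,b^y)$, and it
exchanges $W^+$ with $W^-$~\cite{Collins:2002kn}. In a real color basis, with the
usual phases for helicity states,
\begin{equation}\label{Theta}
\Psi^-=\Theta\Psi^+\,,\qquad(\Theta f)(\bfb_i)\equiv f(\bar\bfb_i)^*\,.
\end{equation}
We call an amplitude \emph{T-even} if $\Theta f=f$. In momentum space this reads
$f(k_i^x,-k_i^y)^*=f(k_i^x,k_i^y)$, which is the reality property of holographic
LFWFs. By Eq.~(\ref{Theta}), the analytic functions $\Psi(\omega)$ and
$\Theta\Psi(\omega^*)$ agree on the ray $\omega=i\delta$, and hence everywhere.
It follows that $\Psi(\omega)$ is T-even for real $\omega>0$.

Third, we continue the asymptotic form~(\ref{fact}) away from the imaginary axis.
We need the Phragm\'en-Lindel\"of and Lindel\"of
theorems~\cite{Titchmarsh} in the following form. Let $F$ be analytic in the
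half-disk $|\omega|<1/2$, ${\rm Re}\,\omega>0$, continuous up to the boundary
except at $0$, and of at most power growth at $0$. If $F$ is bounded on the two
boundary rays, then it is bounded in the half-disk. If it also has limits at $0$
along both rays, then these limits are equal.

Fix an order in the coupling. By Eqs.~(\ref{fact}) and~(\ref{Theta}), there are
polynomials $p$ and $q$ such that $\Psi=p(\ln\omega)+O(\delta^a)$ on the lower
ray and $\Psi=q(\ln\omega)+O(\delta^a)$ on the upper ray. Suppose that $q-p$ is
nonzero, with degree $d\ge0$ and leading coefficient $c$. Then
$F=[\Psi-p(\ln\omega)]/(\ln\omega)^d$ tends to $0$ along one ray and to $c\ne0$
along the other, which is impossible. Hence $q=p$. The function
$\omega^{-a}[\Psi-p(\ln\omega)]$ is now bounded on both rays, and so in the
half-disk. Collecting all orders,
\begin{equation}\label{asym}
\Psi(\omega)=\omega^{-\bfK}\,e^{-i\pi\bfK/2}\,C+O(|\omega|^a)\,,
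\qquad{\rm Re}\,\omega\ge0\,.
\end{equation}
Let $\varphi$ be the leading term at the real point $\omega=\delta$. It is T-even
by the second step. Evaluating Eq.~(\ref{asym}) at $\omega=\mp i\delta$ gives our
main result,
\begin{equation}\label{main}
\Psi^\pm(x_i,\bfb_i)=\exp\Bigl[\pm\frac{i\pi}{2}\,\bfK(\bfb_i)\Bigr]\,
\varphi(x_i,\bfb_i)\,,\qquad\Theta\varphi=\varphi\,,
\end{equation}
up to powers of $\delta$. It holds for every Fock component of every stable
hadron, to all orders in $\alpha_s$. Ultraviolet renormalization shifts $\bfK$ by
a constant. This changes only an overall phase, and we drop such constants below.

For a valence state there is one color singlet, and
$\bfK=-\partial\ln\varphi/\partial\ln\delta$ is a number. It is T-even because
$\varphi$ is, and it is invariant under $\bfb_i\to\bar\bfb_i$ by parity, so it is
real. The exponential in Eq.~(\ref{main}) is then a pure phase, independent of
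the $x_i$, the helicities and $\delta$. For a triplet and an antitriplet, $\bfK$
is the quark Collins-Soper kernel~\cite{Ji:2021znw},
\begin{equation}
K(b)=-\frac{\alpha_sC_F}{\pi}\,\ln\frac{\mu^2b^2}{b_0^2}+O(\alpha_s^2)\,,
\qquad b_0=2e^{-\gamma_E}\,,
\end{equation}
which proves Eq.~(\ref{intro}). For three quarks, $T_i\cdot T_j=-C_F/2$. The
first correction to the dipole form of $\bfK$ arises at three loops, where it is
a constant for three lines (Ref.~\cite{Almelid:2015jia} and Sec.~6.2.2 of
Ref.~\cite{Vladimirov:2017ksc}). With $\bfb_{ij}=\bfb_i-\bfb_j$,
\begin{equation}\label{KB}
\bfK=\tfrac12\bigl[K(b_{12})+K(b_{13})+K(b_{23})\bigr]+O(\alpha_s^4)\,.
\end{equation}

The argument extends beyond perturbation theory under two conditions. The summed
series~(\ref{resolvent}) must keep its analyticity and power bound, and
$\delta^{K}\Psi^+$ must have a limit for a real $K$. One then applies the same
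theorems to $\omega^K\Psi(\omega)$. The second condition is the nonperturbative
factorization assumed in lattice determinations of $K$. We have not proved
either condition, and we assume both whenever we use $K$ at large $b$.

As a check, give the gluon a mass $\lambda$. At one loop
$K=(2\alpha_sC_F/\pi)K_0(\lambda b)$, where $K_0$ is the modified Bessel
function, so $\chi=\alpha_sC_FK_0(\lambda b)$. The pointlike LFWFs of
Ref.~\cite{Brodsky:2002cx} are proportional to $\{1,\bfk\}/(\bfk^2+B)$, where $B$
depends on $x$ and the masses. Multiplication by $i\chi$ adds to them
\begin{equation}
i\alpha_sC_F\!\int\!\frac{d^2{\bf q}}{2\pi}\,
\frac{\{1,\,\bfk-{\bf q}\}}{({\bf q}^2+\lambda^2)\,[(\bfk-{\bf q})^2+B]}
=\frac{i\alpha_sC_F}{2}\int_0^1\!
\frac{d\xi\;\{1,\,\xi\bfk\}}{\xi(1-\xi)\bfk^2+\xi\lambda^2+(1-\xi)B}\,.
\end{equation}
These are the integrals $g_1$ and $g_2$ that Ref.~\cite{Brodsky:2002cx} obtained
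from the SIDIS loop diagram, with no rapidity regulator. At the next order, the
renormalization group equation
$\partial K/\partial\ln\mu=-2\Gamma_{\rm cusp}$ gives
\begin{equation}
b\,\chi'(b)=-C_F\,\alpha_s(b_0/b)\,\biggl\{1+\frac{\alpha_s}{2\pi}
\Bigl[C_A\Bigl(\frac{67}{18}-\frac{\pi^2}{6}\Bigr)-\frac59\,n_f\Bigr]
+O(\alpha_s^2)\biggr\}\,.
\end{equation}
This fixes the scale of the rescattering coupling. The $n_f$ term agrees with a
vacuum polarization inserted in the exchanged gluon. Further terms follow from
the four-loop kernel~\cite{FourLoop}.

Next we calculate the T-odd distributions. Here we make the same approximation as
LSB: we keep only the valence state, and we identify $\varphi$ at a low scale with
a model LFWF. For a proton of mass $M$ polarized along $\hat x$, the quark
density is $f_1+(k^y/M)f_{1T}^\perp$. Its mean momentum $\la k^y\ra$ is
$Mf_{1T}^{\perp(1)}(x)$, where
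$f_{1T}^{\perp(1)}=\int d^2\bfk\,(\bfk^2/2M^2)\,f_{1T}^\perp$. In $\bfb$ space
\begin{equation}
-i\nabla_i\Psi^+=e^{i\pi\bfK/2}
\Bigl[-i\nabla_i+\frac\pi2\,(\nabla_i\bfK)\Bigr]\varphi\,.
\end{equation}
The first term does not contribute to $\la k^y\ra$, because the momentum density
of a T-even state is even under $k^y\to-k^y$. Therefore
\begin{equation}\label{lens}
Mf_{1T}^{\perp(1)q}(x)=\frac\pi2\sum_{i\in q}
\Bigl\la\delta(x-x_i)\,\frac{\partial\bfK}{\partial b_i^y}\Bigr\ra\,,
\end{equation}
where the average is taken with the polarized density $|\varphi|^2$. The
Boer-Mulders moment follows by polarizing the quark instead of the proton. For
two bodies, Eq.~(\ref{lens}) identifies the lensing function as
$(\pi/2)\nabla K$. The force is attractive wherever $K$ decreases with $b$.

Several constraints now hold for any kernel and any $\varphi$. The TMDs are
overlaps of the full amplitudes~(\ref{main}), so they satisfy all positivity
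bounds. The phase cancels in the $\bfb$-space density, so collinear distributions
and form factors are unchanged. The T-odd functions change sign in the Drell-Yan
process by Eq.~(\ref{Theta}). Finally, $\sum_i\nabla_i\bfK=0$ gives the Burkardt
sum rule.

We first apply this to the quark-diquark LFWFs of LSB,
\begin{equation}\label{LFWF}
\varphi^\uparrow_{+}=\varphi^\downarrow_{-}
={\cal N}\sqrt{u_+}\;e^{-k^2/2\kappa^2}\,,\qquad
\varphi^\uparrow_{-}=-\bigl(\varphi^\downarrow_{+}\bigr)^*
=-{\cal N}\sqrt{u_-}\;\frac k\kappa\,e^{i\phi}\,e^{-k^2/2\kappa^2}\,.
\end{equation}
Here $k^x+ik^y=ke^{i\phi}$, ${\cal N}=2\pi\sqrt2/\kappa$, and
$u_\pm=u_v\pm\delta u_v$ are combinations of the unpolarized and helicity valence
distributions. The arrows label the proton helicity and $\pm$ the quark helicity.
We transform to $\bfb$ space, multiply by $e^{i\pi K/2}$ and transform back. This
replaces $(k/\kappa)^Le^{-k^2/2\kappa^2}$, for $L=0,1$, by
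\begin{equation}\label{AL}
A_L(k)=\kappa^{2+L}\int_0^\infty db\;b^{1+L}J_L(kb)\,
\exp\Bigl[-\frac{\kappa^2b^2}2+\frac{i\pi}2K(b)\Bigr]\,.
\end{equation}
For polarization along $\hat x$, the two quark helicities have the amplitudes
${\cal N}(\sqrt{u_+}A_0\pm\sqrt{u_-}e^{\mp i\phi}A_1)/\sqrt2$. The same two
amplitudes occur for a polarized quark in an unpolarized proton. Summing their
squares with the measure $1/16\pi^3$, we get
\begin{equation}\label{TMDs}
f_1^u=\frac{u_+|A_0|^2+u_-|A_1|^2}{2\pi\kappa^2}\,,\qquad
f_{1T}^{\perp u}=h_1^{\perp u}
=\frac{M\sqrt{u_+u_-}}{\pi\kappa^2k}\;{\rm Im}\,(A_0^*A_1)\,.
\end{equation}
With $R=\delta u_v/u_v$, the asymmetry for polarization along $\hat y$ is
\begin{equation}\label{Py}
{\cal P}_y=-\frac{k^x}{M}\,\frac{f_{1T}^{\perp u}}{f_1^u}
=-\frac{k^x}{k}\;
\frac{2\sqrt{1-R^2}\;{\rm Im}\,(A_0^*A_1)}{(1+R)|A_0|^2+(1-R)|A_1|^2}\,,
\end{equation}
and $|{\cal P}_y|\le1$ by inspection. The spin-dependent part of the
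$\bfb$-space density is $(\kappa^3/\pi)\sqrt{u_+u_-}\,b^ye^{-\kappa^2b^2}$.
Inserting it in Eq.~(\ref{lens}) gives
\begin{equation}\label{moment}
f_{1T}^{\perp(1)u}(x)=-\frac{\pi\kappa}{4M}\,G(1/\kappa)\,
\sqrt{u_v^2-\delta u_v^2}\,,\qquad
G(\rho)\equiv-\frac2{\rho^2}\int_0^\infty db\;b^2K'(b)\,e^{-b^2/\rho^2}\,.
\end{equation}
The function $G(\rho)$ is the mean of $-bK'(b)$ in a Gaussian of rms radius
$\rho$.

For the common parametrization $K=-(2\alpha_sC_F/\pi)\ln b-g_Kb^2$, the
integrals~(\ref{AL}) are Kummer functions. Up to a common phase,
\begin{equation}
A_L=\Bigl(\frac k\kappa\Bigr)^{L}\,\frac{\Gamma(\nu+L)}{w^{\nu+L}}\;
{}_1F_1\Bigl(\nu+L;\,1+L;\,-\frac{k^2}{2\kappa^2w}\Bigr)\,,\qquad
\nu=1-\frac{i\alpha_sC_F}2\,,\quad w=1+\frac{i\pi g_K}{\kappa^2}\,.
\end{equation}
In this case $(\pi/2)\,G(1/\kappa)=\alpha_sC_F+\pi g_K/\kappa^2$.

The LSB asymmetry is the first-order expansion of Eq.~(\ref{Py}) with
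$A_1/A_0=(k/\kappa)(1-i\alpha_sC_F\Delta g/2)$ and
$\Delta g=(\kappa^2/k^2)\ln(1+k^2/B)$. For the Gaussians~(\ref{LFWF}), the
correct first-order value at $k=0$ is $\Delta g=1$ rather than $\kappa^2/B$. The
quark and diquark masses do not enter. The difference is significant. With their
parameters and a diquark mass of $0.65$ GeV, their formula gives
${\cal P}_y=1.22\,\alpha_sC_F$ at $x=1/3$ and $k^x=k=0.25$ GeV. This exceeds
unity for the one-loop coupling at their initial scale, $\alpha_s=0.68$.

To predict the $d$-quark function we turn to a three-quark state, with $u$ quarks
$1,2$ and $d$ quark $3$. We use the dipole form~(\ref{KB}), which at large
distances is an approximation. In Eq.~(\ref{lens}) the force between the two $u$
quarks cancels after integration over $x$. The Sivers shifts
$\la k\ra_q\equiv-M\int dx\,f_{1T}^{\perp(1)q}$ are then
\begin{equation}\label{shift}
\la k\ra_u=-\la k\ra_d
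=-\frac\pi4\sum_{i=1,2}\bigl\la\partial_yK(\bfb_{i3})\bigr\ra\,.
\end{equation}
The total displacement of the quarks of flavor $q$ along $\hat y$, measured from
the center of momentum, is $a_q/2M$~\cite{Burkardt:2002hr}. Here
$a_u=2a_p+a_n$ and $a_d=a_p+2a_n$, where $a_{p,n}$ are the nucleon anomalous
magnetic moments. The center of momentum cancels in the differences $\bfb_{i3}$,
so
\begin{equation}\label{dipole}
\sum_{i=1,2}\la b_{i3}^y\ra=\frac{a_u-2a_d}{2M}=-\frac{3a_n}{2M}\,.
\end{equation}
For a quadratic kernel $K=-g_Kb^2$ we have $\partial_yK=-2g_Kb^y$, and
Eq.~(\ref{shift}) becomes the sum rule
\begin{equation}\label{sumrule}
\la k\ra_u=-\la k\ra_d=-\frac{3\pi}4\,\frac{g_K\,a_n}{M}\,.
\end{equation}
It holds for every three-quark wave function. Since $a_n<0$ and $g_K>0$, the
integrated Sivers moment is negative for $u$ quarks and positive for $d$ quarks.

For a general kernel we take the three-body analog of Eq.~(\ref{LFWF}). This is
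the oscillator ground state, with density
$\exp[-\kappa^2\sum_ix_i(\bfb_i-\sum_jx_j\bfb_j)^2]$, with each helicity
amplitude multiplied by a polynomial of degree at most one in the $\bfb_i$.
A rotation by $\pi$ about the $z$ axis reverses the spin, so the spin-dependent
density is odd in the $\bfb_i$ and therefore linear. At fixed momentum fractions
its marginal in ${\bf r}=\bfb_{i3}$ is proportional to
$r^ye^{-r^2/\rho_i^2}$, with $\rho_i^2=(1/x_i+1/x_3)/\kappa^2$. It follows that
$\la\partial_yK\ra=-\la r^y\ra\,G(\rho_i)/\rho_i^2$. If we evaluate the widths at
$x_i=1/3$, Eqs.~(\ref{shift}) and~(\ref{dipole}) give the estimate
\begin{equation}\label{estimate}
\la k\ra_u=-\la k\ra_d\simeq-\frac{3\pi}8\,\frac{a_n}M\,
\frac{G(\rho)}{\rho^2}\,,\qquad\rho=\frac{\sqrt6}{\kappa}\,.
\end{equation}

Now we give numerical estimates, obtained by evaluating these formulas directly.
The lattice kernel of Ref.~\cite{Avkhadiev:2024mgd} is parametrized as
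$K=K_{\rm pert}(b_*)-2c_0\,b\,b_*$, where $b_*=b/\sqrt{1+\tau}$ and
$\tau=b^2/B_{\rm NP}^2$. The parameters are $B_{\rm NP}=2$ GeV$^{-1}$ and
$c_0=0.032(12)$ GeV$^2$. We approximate $K_{\rm pert}$ by its one-loop form with
a frozen coupling $\alpha_s=0.6\pm0.2$. Then
\begin{equation}
G(\rho)=t\int_0^\infty d\tau\,e^{-t\tau}\biggl\{
\frac{2\alpha_sC_F}{\pi(1+\tau)}
+2c_0B_{\rm NP}^2\Bigl[(1+\tau)^{1/2}-(1+\tau)^{-3/2}\Bigr]\biggr\}\,,
\qquad t=\frac{B_{\rm NP}^2}{\rho^2}\,.
\end{equation}
We use $\kappa=0.5$ GeV, as LSB do, with $M=0.938$ GeV and $a_n=-1.913$.

For the three-quark state $t=1/6$. The averages of $(1+\tau)^{-1}$ and of the
square bracket are $0.271$ and $2.273$, so $G=0.72\pm0.22$. In
Table~\ref{Tab:1} we compare Eq.~(\ref{estimate}) with a fit to SIDIS data. The
signs and sizes agree, although no parameter has been adjusted to a spin
asymmetry. The comparison is only indicative, because we have not evolved our
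result, and $\rho\simeq1$ fm is at the edge of the lattice range.

\begin{table}[ht]
\begin{center}
\caption{Sivers shifts $\la k\ra_q$ in MeV. Our error includes only the
uncertainties of $c_0$ and $\alpha_s$.}
\label{Tab:1}
\vspace*{.1cm}
\def\arraystretch{1.3}
\begin{tabular}{|c|c|c|}
\hline
Flavor & SIDIS fit~\cite{Anselmino:2008sga} & Eq.~(\ref{estimate}), model scale\\
\hline
$u$ & $96^{+60}_{-28}$ & $72\pm22$\\
$d$ & $-113^{+45}_{-51}$ & $-72\pm22$\\
\hline
\end{tabular}
\end{center}
\end{table}

For the quark-diquark state $t=1$. The two averages are $0.596$ and $0.895$, so
$G=0.53\pm0.13$, and Eq.~(\ref{moment}) gives
$-Mf_{1T}^{\perp(1)u}/u_v=(0.21\pm0.05)\sqrt{1-R^2}$ GeV. This is several times
the three-quark shift per $u$ quark, mainly because the LFWFs~(\ref{LFWF}) have a
Gaussian radius of only $0.4$ fm. We regard the three-quark estimate, which is
normalized to the measured $a_n$, as the more realistic one.

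Note that Eq.~(\ref{main}) also holds for Fock states with gluons and sea quarks,
which we have omitted. They add incoherently to the TMDs, contribute at relative
order $\alpha_s$, and generate the scale evolution. An all-order phase therefore
does not amount to an all-order calculation of the full Sivers function.

In conclusion, we have shown that rapidity factorization, the spectral condition
and time reversal fix the rescattering phase of a LFWF to be $\pi/2$ times its
rapidity anomalous dimension. A valence model, holographic or otherwise, thus
needs no separate model of the final-state interaction. The same kernel that
controls the evolution of unpolarized TMDs determines the valence Sivers and
Boer-Mulders functions from the T-even wave function. Better lattice results for
$K(b)$ near $1$ fm will sharpen these predictions directly.

\end{document}
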